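# Eager Functions as Processes, by Reading Back

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durier, Hirschkoff and Sangiorgi proved that Milner's call-by-value encoding, adapted to the Internal π-calculus, is fully abstract for Lassen's η-eager normal-form bisimilarity. We give an elementary proof. The encoding of a term is, transition for transition, an environment machine with six rules. When the links of the encoding are read as aliases, each machine state reads back to a collection of λ-terms, and read-back is a bisimulation. No laws for links, up-to techniques or unique solutions of equations are needed.

The same argument covers barbed congruence, contextual equivalence and the contextual preorder. One further lemma carries the results to Asynchronous Local π, for contexts that use a received continuation at most once. We show that some such restriction is necessary.

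## Introduction

Milner's encodings [14] turn λ-terms into processes, which can be tested in contexts much richer than those of the λ-calculus. Each encoding thus induces an equality on λ-terms, and one would like to describe it without mentioning processes. For call-by-name it is the equality of Lévy-Longo Trees [17]. For call-by-value the answer is due to Durier, Hirschkoff and Sangiorgi [5, 6]. Let $\mathcal I$ be their encoding into the Internal π-calculus (Iπ), and $\simeq_\eta$ Lassen's η-eager normal-form bisimilarity [11]. Then, for all terms $M,N$, possibly open,

$$M\simeq_\eta N \quad\text{iff}\quad \mathcal I[\![M]\!] \text{ and } \mathcal I[\![N]\!] \text{ are barbed congruent.}$$

Their soundness proof (right to left) uses an optimised encoding, justified by algebraic reasoning, and a decomposition property for parallel compositions. Their completeness proof builds two infinite systems of equations and applies a unique-solution theorem. A second route is due to Jaber and Sangiorgi [9]. They relate the encoding to an operational game semantics, using the algebra of Iπ and a new form of bisimulation up to context. They then lift normal-form bisimulations to games by an up-to-composition technique.

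Much of this work is caused by *links*, the recursive forwarders that replace free outputs in Iπ. Links pile up during execution, and the existing proofs need behavioural laws to remove them.

In this paper we leave the links in place. A link between variables is an environment entry $y=x$, and a link between continuations is the stack frame $\mathsf{let}\ u=[\cdot]\ \mathsf{in}\ u$. With this reading, every derivative of an encoded term is literally a state of a small machine (Lemma 3.1). Carrying out the substitutions recorded in a state gives ordinary λ-terms, in which the links have disappeared. An internal step of the process either leaves these terms unchanged or performs one $\beta_v$-step. Steps of the first kind cannot go on forever, because environments are acyclic (Lemma 3.3). Full abstraction then follows by comparing two definitions that have almost the same shape.

The theorem displayed above is proved exactly as stated in [5]. We also prove its companions from [5], two of which need an adjustment:

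1. For Asynchronous Local π (ALπ), contexts must be restricted in their use of continuations. We require that a received continuation be used at most once. With unrestricted contexts the statement is false (Proposition 4.1).
2. In the preorder on trees, one of the η-clauses must allow divergence. Otherwise the relation is not transitive (Remark 5.2).

**Further related work.** The closest work is [9]. The configurations of Section 2 are a big-step form of its concurrent game semantics, which descends from [10, 12]. Our Corollary 3.4 is in substance its correspondence between games and processes. Our contribution is the direct proof of this correspondence, and the short derivation of all the full abstraction results from it.

Replicated inputs already serve as environment entries in [14]. Accattoli [1] develops the view of encoded terms as environment machines, and read-back that ignores administrative steps is a standard tool for such machines [2]. Biernacka et al. [3] use abstract machines to obtain fully abstract encodings into a different calculus, HOcore. Our codes are a variant of A-normal forms [7], and our paths are the views of game semantics [8]. The translation in Section 4 is Boreale's [4], and Lemma 4.2 is an affine version of the link law of Merro and Sangiorgi [13]; see [15] for recent laws of this kind. We assume none of these results, only the basic operational semantics of the π-calculus [18].

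**Structure of the paper.** Section 1 fixes the calculi and the behavioural relations. Section 2 presents trees as a transition system. Section 3 contains the machine, its read-back, and full abstraction for Iπ. Section 4 treats ALπ and Section 5 the preorders.

## 1 Background material

A tilde denotes a tuple. Terms, processes and traces are taken up to α-conversion, and bound names are always chosen fresh.

### 1.1 The call-by-value λ-calculus

Terms, values and evaluation contexts are

$$M,N ::= x \mid \lambda x.M \mid MN \qquad V,W ::= x\mid \lambda x.M \qquad E ::= [\cdot]\mid EM\mid VE .$$

Reduction is $E[(\lambda x.M)V]\to E[M\{V/x\}]$. Each term has exactly one of the forms $V$, $E[xV]$ and $E[(\lambda x.M)V]$, in a unique way, so reduction is deterministic. We write $M\Downarrow N$ if $M$ reduces to the normal form $N$. If $M$ has no normal form it *diverges*, as does $\Omega=(\lambda x.xx)(\lambda x.xx)$. Evaluation contexts are closed under composition and under substitution of values for variables.

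### 1.2 Tree semantics

**Definition 1.1** ([11, 5]). *η-eager normal-form bisimilarity*, $\simeq_\eta$, is the largest relation $\mathcal R$ such that $M\mathrel{\mathcal R}N$ implies one of the following, with $z$ fresh:

1. $M$ and $N$ diverge;
2. $M\Downarrow E[xV]$ and $N\Downarrow E'[xW]$, with $V\mathrel{\mathcal R}W$ and $E[z]\mathrel{\mathcal R}E'[z]$;
3. $M\Downarrow\lambda x.M'$ and $N\Downarrow\lambda x.N'$, with $M'\mathrel{\mathcal R}N'$;
4. $M\Downarrow x$ and $N\Downarrow x$;
5. $M\Downarrow x$, $N\Downarrow\lambda y.N'$ and $N'\Downarrow E[xV]$, with $y\mathrel{\mathcal R}V$ and $z\mathrel{\mathcal R}E[z]$;
6. $N\Downarrow x$, $M\Downarrow\lambda y.M'$ and $M'\Downarrow E[xV]$, with $V\mathrel{\mathcal R}y$ and $E[z]\mathrel{\mathcal R}z$.

*Similarity*, $\preceq_\eta$, is defined likewise with two changes. Clause 1 only requires that $M$ diverge. Clause 6 is also satisfied when $N\Downarrow x$, $M\Downarrow\lambda y.M'$ and $M'$ diverges.

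It is well known that clauses 3–6 merge into one if values are compared by applying them to a fresh variable (this is the formulation used in [9]).

**Definition 1.2.** A relation $\mathcal R$ is a *tree simulation* if $M\mathrel{\mathcal R}N$ implies, for $z$ fresh:

- (a) if $M\Downarrow V$, then $N\Downarrow W$ with $Vz\mathrel{\mathcal R}Wz$;
- (b) if $M\Downarrow E[xV]$, then $N\Downarrow E'[xW]$ with $Vz\mathrel{\mathcal R}Wz$ and $E[z]\mathrel{\mathcal R}E'[z]$.

**Lemma 1.3.** The largest tree simulation is $\preceq_\eta$. The largest symmetric one is $\simeq_\eta$.

*Proof.* Let $\le$ be the largest tree simulation. Both $\le$ and $\preceq_\eta$ are greatest fixed points. They are reflexive and invariant under permutations of variables, so the choice of fresh variables is immaterial. They depend only on normal forms, so $(\lambda z.M)z$ can be replaced by $M$.

We have $V\preceq_\eta W$ iff $Vz\preceq_\eta Wz$, by four cases:

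- For two abstractions this is clause 3.
- For two variables, both sides say that the variables are equal.
- Clause 5 for $(x,\lambda z.N')$ is clause 2 for $(xz,N')$.
- Clause 6 for $(\lambda z.M',x)$ is clause 1 or 2 for $(M',xz)$.

Hence $\preceq_\eta$ is a tree simulation.

Conversely, $V\le W$ iff $Vz\le Wz$, by (a). So for $\le$, condition (b) gives clause 2. If $M\le N$ and $M\Downarrow V$, then $N\Downarrow W$ with $Vz\le Wz$, and the same four cases give clause 3, 4, 5 or 6. Thus $\le$ is included in $\preceq_\eta$.

The argument for $\simeq_\eta$ is the same, since a symmetric tree simulation relates divergent terms only to divergent terms. ∎

### 1.3 The calculi Iπ and ALπ

The processes of Iπ [16] are

$$P,Q ::= 0 \;\big|\; a(\tilde b).P \;\big|\; \bar a(\tilde b).P \;\big|\; {!a(\tilde b).P} \;\big|\; \nu a\,P \;\big|\; (P\mid Q) \;\big|\; K\langle\tilde a\rangle .$$

Both prefixes bind $\tilde b$, tuples have distinct components, and $K$ ranges over recursively defined constants. Actions are $a(\tilde b)$, $\bar a(\tilde b)$ and $\tau$, with $\tilde b$ fresh. If $P\xrightarrow{\bar a(\tilde b)}P'$ and $Q\xrightarrow{a(\tilde b)}Q'$, then $P\mid Q\xrightarrow{\tau}\nu\tilde b\,(P'\mid Q')$. The other rules are standard. We work modulo structural congruence $\equiv$ (monoid laws, scope laws, unfolding of constants), which preserves transitions.

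ALπ [13] has the operators $0$, input, replicated input, restriction and parallel composition, together with outputs $\bar a\langle\tilde b\rangle$. These bind nothing and have no continuation. A name bound by an input may not be the subject of an input.

Processes are well sorted. *Variables* $x,y,z,u,w$ carry a variable and a continuation name. *Continuation names* $p,q,r$ carry a variable. Contexts may use further sorts.

A *weak simulation* matches each transition $\xrightarrow{\mu}$ by the same action surrounded by $\tau$-steps; a $\tau$ may also be matched by no step. We write $\lesssim$ for the largest weak simulation and $\approx$ for the largest symmetric one. A *trace* is a sequence of visible actions, performed with any number of $\tau$-steps in between. These notions apply to any transition system with the above actions.

We write $P\Downarrow_a$ if $P$ can output at $a$ after some $\tau$-steps. *Barbed bisimilarity* $\dot\approx$ is the largest symmetric relation that preserves each $\Downarrow_a$ and matches $\tau$-steps by sequences of $\tau$-steps. A *context* $C$ is a process with a hole, which may lie under binders. Given a class of contexts:

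- $P$ and $Q$ are *barbed congruent* if $C[P]\mathrel{\dot\approx}C[Q]$ for all $C$;
- $P\sqsubseteq Q$ (*contextual preorder*) if $C[P]\Downarrow_a$ implies $C[Q]\Downarrow_a$, for all $C$ and $a$;
- $P$ and $Q$ are *contextually equivalent* if $P\sqsubseteq Q$ and $Q\sqsubseteq P$.

Barbed congruence implies contextual equivalence. Encodings are parametrised by a continuation name $p$. We compare them at an arbitrary $p$, which the context may bind.

**Lemma 1.4** (cf. [16]). In Iπ, the relations $\lesssim$ and $\approx$ are preserved by all contexts.

*Proof.* Let $\mathcal R$ be either relation. It is invariant under injective renaming, hence preserved by prefixes. The pairs $(\nu\tilde a(P\mid T),\ \nu\tilde a(Q\mid T))$ with $P\mathrel{\mathcal R}Q$ form a weak simulation, because communication never identifies names. This settles restriction and parallel composition.

The pairs $(!a(\tilde b).P\mid P',\ !a(\tilde b).Q\mid Q')$ with $P\mathrel{\mathcal R}Q$ and $P'\mathrel{\mathcal R}Q'$ also form a weak simulation. Indeed, firing the replicated input replaces $P'$ by $P\mid P'$, or by $\nu\tilde b(P\mid P'')$ where $P'\xrightarrow{\bar a(\tilde b)}P''$, and the previous case applies. Both sets of pairs are symmetric when $\mathcal R$ is. ∎

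## 2 Trees as a transition system

A *configuration* is a finite multiset of *items* of three kinds:

- $\mathsf{run}(M,p)$, a term whose value is expected at $p$;
- $\mathsf{val}(V,y)$, a value offered at $y$;
- $\mathsf{wait}(E,q,p)$, a computation waiting for a value at $q$.

A transition rewrites one item and leaves the others unchanged. Bound names are fresh.

$$\begin{array}{llcll}
\text{(answer)} & \mathsf{run}(M,p) & \xrightarrow{\bar p(y)} & \mathsf{val}(V,y) & \text{if } M\Downarrow V\\
\text{(ask)} & \mathsf{run}(M,p) & \xrightarrow{\bar x(y,q)} & \mathsf{val}(V,y),\ \mathsf{wait}(E,q,p) & \text{if } M\Downarrow E[xV]\\
\text{(serve)} & \mathsf{val}(V,y) & \xrightarrow{y(z,q)} & \mathsf{val}(V,y),\ \mathsf{run}(Vz,q) & \\
\text{(resume)} & \mathsf{wait}(E,q,p) & \xrightarrow{q(z)} & \mathsf{run}(E[z],p) &
\end{array}$$

There are no $\tau$-transitions, and each item has at most one transition, up to the choice of fresh names. When $M\to M'$, the items $\mathsf{run}(M,p)$ and $\mathsf{run}(M',p)$ have the same transitions, and *we identify them*.

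**Lemma 2.1.** If $M\preceq_\eta N$ then $\mathsf{run}(M,p)\lesssim\mathsf{run}(N,p)$. If $M\simeq_\eta N$ then $\mathsf{run}(M,p)\approx\mathsf{run}(N,p)$.

*Proof.* Let $\mathcal R$ be $\preceq_\eta$ or $\simeq_\eta$. Relate configurations item by item, where, for $z$ fresh,

- $\mathsf{run}(M,p)$ is related to $\mathsf{run}(N,p)$ if $M\mathrel{\mathcal R}N$;
- $\mathsf{val}(V,y)$ is related to $\mathsf{val}(W,y)$ if $Vz\mathrel{\mathcal R}Wz$;
- $\mathsf{wait}(E,q,p)$ is related to $\mathsf{wait}(E',q,p)$ if $E[z]\mathrel{\mathcal R}E'[z]$.

Outputs are matched by (a) and (b), using Lemma 1.3. Inputs are matched by construction. The relation is symmetric when $\mathcal R$ is. ∎

For the converse, a few traces suffice. A *path* is a trace $o_1i_1o_2\cdots i_{n-1}o_n$, with $n\ge1$, in which the $o_k$ are outputs, the $i_k$ are inputs, and the subject of $i_k$ is bound by $o_k$. Let $\mathrm{Paths}(M,p)$ be the set of paths that $\mathsf{run}(M,p)$ can perform.

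**Lemma 2.2.** If $\mathrm{Paths}(M,p)\subseteq\mathrm{Paths}(N,p)$ then $M\preceq_\eta N$. If the two sets are equal then $M\simeq_\eta N$.

*Proof.* Along a path there is no $\mathsf{run}$ item after an output, and exactly one after an input. Each input selects an item created by the preceding output, so older items play no part. Hence, for every term $M$ and path $s$:

- $\bar p(y)\in\mathrm{Paths}(M,p)$ iff $M\Downarrow V$ for some $V$. In that case,
$$\bar p(y)\,y(z,r)\,s\in\mathrm{Paths}(M,p) \iff s\in\mathrm{Paths}(Vz,r).$$
- $\bar x(y,q)\in\mathrm{Paths}(M,p)$ iff $M\Downarrow E[xV]$ for some $E,V$. In that case,
$$\begin{aligned}\bar x(y,q)\,y(z,r)\,s\in\mathrm{Paths}(M,p) &\iff s\in\mathrm{Paths}(Vz,r),\\ \bar x(y,q)\,q(z)\,s\in\mathrm{Paths}(M,p) &\iff s\in\mathrm{Paths}(E[z],p).\end{aligned}$$

Inclusion of path sets does not depend on the choice of $p$. By these equivalences it is a tree simulation, and equality of path sets is a symmetric one. Apply Lemma 1.3. ∎

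## 3 Encoding in the Internal π-calculus

### 3.1 The encoding

The encoding of [5] and its links are as follows. We always write pairs with the variable first.

$$\begin{aligned}
\mathcal I[\![\lambda x.M]\!]p &= \bar p(y).\,!y(x,q).\mathcal I[\![M]\!]q\\
\mathcal I[\![x]\!]p &= \bar p(y).\,y\triangleright x\\
\mathcal I[\![MN]\!]p &= \nu q\,\big(\mathcal I[\![M]\!]q \mid q(y).\nu r\,(\mathcal I[\![N]\!]r\mid r(w).\bar y(w',p').(w'\triangleright w\mid p'\triangleright p))\big)\\[4pt]
q\triangleright p &= q(x).\bar p(y).\,y\triangleright x\\
y\triangleright x &= {!y(z,q)}.\bar x(w,r).(w\triangleright z\mid r\triangleright q)
\end{aligned}$$

These processes are built from three patterns, to which we give a syntax. *Codes* $A,B$, *code values* $U$ and *stacks* $F$ are

$$A,B ::= U\mid x\bullet w\mid \mathsf{let}\ z=A\ \mathsf{in}\ B \qquad U ::= x\mid\lambda x.A \qquad F ::= [\cdot]\mid \mathsf{let}\ z=F\ \mathsf{in}\ B .$$

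For $z$ fresh, set $(\lambda z.A)@z=A$ and $x@z=x\bullet z$. Codes denote processes:

$$\begin{aligned}
[\![U]\!]p &= \bar p(y).\,\mathsf{srv}(U,y), \qquad\text{where } \mathsf{srv}(U,y)={!y(z,q)}.[\![U@z]\!]q,\\
[\![x\bullet w]\!]p &= \bar x(y,q).(y\triangleright w\mid q\triangleright p),\\
[\![\mathsf{let}\ z=A\ \mathsf{in}\ B]\!]p &= \nu q\,([\![A]\!]q\mid q(z).[\![B]\!]p).
\end{aligned}$$

Unfolding the links once gives

$$y\triangleright x\equiv\mathsf{srv}(x,y) \qquad\text{and}\qquad q\triangleright p\equiv q(z).[\![z]\!]p. \tag{1}$$

These two identities are all that we use about links in this section. Compile terms to codes by

$$x^*=x,\qquad(\lambda x.M)^*=\lambda x.M^*,\qquad (MN)^*=\mathsf{let}\ y=M^*\ \mathsf{in}\ \mathsf{let}\ w=N^*\ \mathsf{in}\ y\bullet w .$$

Then $\mathcal I[\![M]\!]p\equiv[\![M^*]\!]p$, by induction on $M$.

### 3.2 The encoding is a machine

A *state* $S=(H;\Gamma)$ has two parts.

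- The *heap* $H$ is a list $z_1=U_1,\dots,z_n=U_n$. The $z_i$ are distinct, and $z_j$ is not free in $U_i$ when $j\ge i$.
- $\Gamma$ is a finite multiset of items $\mathsf{run}(A,p)$, $\mathsf{val}(U,y)$ and $\mathsf{wait}(F,q,p)$. The names $y$ and $q$ of these items are called *public*. Each public name occurs only once in the state.

The machine has the following rules, in which $z$, $y$ and $q$ are fresh wherever they are introduced. The other items are unchanged, and so is the heap in the last four rules.

$$\begin{array}{llcll}
\text{(bind)} & H;\ \mathsf{run}(F[\mathsf{let}\ z=U\ \mathsf{in}\ B],p) & \xrightarrow{\tau} & H,z=U;\ \mathsf{run}(F[B],p) & \\
\text{(call)} & H;\ \mathsf{run}(F[x\bullet w],p) & \xrightarrow{\tau} & H,z=w;\ \mathsf{run}(F[\mathsf{let}\ u=U@z\ \mathsf{in}\ u],p) & \text{if } (x=U)\in H\\
\text{(answer)} & \mathsf{run}(U,p) & \xrightarrow{\bar p(y)} & \mathsf{val}(U,y) & \\
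\text{(ask)} & \mathsf{run}(F[x\bullet w],p) & \xrightarrow{\bar x(y,q)} & \mathsf{val}(w,y),\ \mathsf{wait}(F,q,p) & \text{if } x\notin\mathrm{dom}\,H\\
\text{(serve)} & \mathsf{val}(U,y) & \xrightarrow{y(z,q)} & \mathsf{val}(U,y),\ \mathsf{run}(U@z,q) & \\
\text{(resume)} & \mathsf{wait}(F,q,p) & \xrightarrow{q(z)} & \mathsf{run}(F[z],p) &
\end{array}$$

The rules take states to states. Every code is uniquely of the form $U$, $F[\mathsf{let}\ z=U\ \mathsf{in}\ B]$ or $F[x\bullet w]$. So exactly one rule applies to each item.

The process of a state is

$$[\![H;\Gamma]\!]=\nu z_1\cdots z_n\Big(\prod_i\mathsf{srv}(U_i,z_i)\ \Big|\ \prod_{J\in\Gamma}[\![J]\!]\Big),$$

where

$$[\![\mathsf{run}(A,p)]\!]=[\![A]\!]p,\qquad [\![\mathsf{val}(U,y)]\!]=\mathsf{srv}(U,y),\qquad [\![\mathsf{wait}(F,q,p)]\!]=[\![F[?q]]\!]p .$$

Here $?q$ is an auxiliary code, used only in this definition, with $[\![?q]\!]r=q\triangleright r$.

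**Lemma 3.1.** Modulo $\equiv$, the transitions of $[\![S]\!]$ are exactly the $[\![S]\!]\xrightarrow{\mu}[\![S']\!]$ with $S\xrightarrow{\mu}S'$.

*Proof.* Let $F$ have frames $\mathsf{let}\ u_j=[\cdot]\ \mathsf{in}\ B_j$ for $j=1,\dots,k$, innermost first, and set $r_k=p$. Then

$$[\![F[A]]\!]p\equiv\nu r_0\cdots r_{k-1}\big([\![A]\!]r_0\mid r_0(u_1).[\![B_1]\!]r_1\mid\cdots\mid r_{k-1}(u_k).[\![B_k]\!]r_k\big).$$

So $[\![S]\!]$ has one unguarded input at each heap name, at each public name and at each private name $r_j$ of a frame, and no others. It has one unguarded output for each $\mathsf{run}$ item, and no others. The code of such an item is $F[U]$ or $F[x\bullet w]$, and the subject of its output is not public. We list the possible transitions.

*The output of $F[U]$.* If $F$ is empty, the output is at $p$, where there is no input. It is visible and gives (answer). Otherwise it is private and can meet only the innermost frame:

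$$\nu r\,\big(\bar r(z).\mathsf{srv}(U,z)\mid r(z).[\![B]\!]r'\big)\xrightarrow{\tau}\nu z\,\big(\mathsf{srv}(U,z)\mid[\![B]\!]r'\big).$$

Moving $\nu z$ and the server to the top level gives (bind).

*The output of $F[x\bullet w]$.* If $x\notin\mathrm{dom}\,H$, there is no input at $x$. The output is visible and leaves $y\triangleright w\mid q\triangleright r_0$, which by (1) is $\mathsf{srv}(w,y)\mid[\![?q]\!]r_0$. This is (ask). If $(x=U)\in H$, the output is private and can meet only $\mathsf{srv}(U,x)$:

$$[\![x\bullet w]\!]r_0\mid\mathsf{srv}(U,x)\xrightarrow{\tau}\nu z\,\big(z\triangleright w\mid\nu q\,([\![U@z]\!]q\mid q\triangleright r_0)\big)\mid\mathsf{srv}(U,x).$$

By (1), the bracket is $\mathsf{srv}(w,z)\mid[\![\mathsf{let}\ u=U@z\ \mathsf{in}\ u]\!]r_0$. Moving $\nu z$ and the new server to the top level gives (call).

*Visible inputs.* These are at public names. They give (serve), by the definition of $\mathsf{srv}$, and (resume), by (1). ∎

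### 3.3 Read-back

Codes read back to λ-terms:

$$\lfloor x\rfloor=x,\qquad\lfloor\lambda x.A\rfloor=\lambda x.\lfloor A\rfloor,\qquad\lfloor x\bullet w\rfloor=xw,\qquad\lfloor\mathsf{let}\ z=A\ \mathsf{in}\ B\rfloor=\lfloor B\rfloor\{\lfloor A\rfloor/z\}.$$

A code or stack is *regular* if, for each $\mathsf{let}\ z=\cdots\ \mathsf{in}\ B$ in it, we have $\lfloor B\rfloor=E[z]$ for some evaluation context $E$ in which $z$ is not free. A regular stack $F$ determines, by composition, an evaluation context $\lfloor F\rfloor$ such that

$$\lfloor F[A]\rfloor=\lfloor F\rfloor[\lfloor A\rfloor]\quad\text{for all }A .$$

By induction, $M^*$ is regular and $\lfloor M^*\rfloor=M$; the two lets of $(MN)^*$ have the evaluation contexts $[\cdot]N$ and $y[\cdot]$. The machine preserves regularity, because the only new frame it creates is $\mathsf{let}\ u=[\cdot]\ \mathsf{in}\ u$. From now on all codes and stacks are regular.

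A heap $H$ determines a substitution $\sigma_H$ of values for variables. It is the identity for the empty heap, and $\sigma_{H,z=U}$ extends $\sigma_H$ by $z\mapsto\lfloor U\rfloor\sigma_H$. Since entries refer only to earlier entries, $x\sigma_H=\lfloor U\rfloor\sigma_H$ whenever $(x=U)\in H$.

The *read-back* $\lfloor H;\Gamma\rfloor$ is the configuration obtained from $\Gamma$ by replacing each $A$, $U$ and $F$ with $\lfloor A\rfloor\sigma_H$, $\lfloor U\rfloor\sigma_H$ and $\lfloor F\rfloor\sigma_H$. We call $\lfloor A\rfloor\sigma_H$ the *term* of the item $\mathsf{run}(A,p)$.

**Example 3.2.** From $\mathsf{run}(((\lambda z.z)x)^*,p)$ the machine performs (bind), (bind), (call), (bind). It reaches $\mathsf{run}(u,p)$ with heap $y=\lambda z.z,\ w=x,\ z=w,\ u=z$. The process now contains a chain of three links from $u$ to $x$, but the term of the item is just $x$.

**Lemma 3.3.** Let $\ell$ range over visible actions.

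1. If $S\xrightarrow{\tau}S'$, then $\lfloor S\rfloor=\lfloor S'\rfloor$. More precisely, the term of the moving item makes one reduction if the step is a (call) of an abstraction, and is unchanged otherwise.
2. If $S\xrightarrow{\ell}S'$, then $\lfloor S\rfloor\xrightarrow{\ell}\lfloor S'\rfloor$.
3. If $\lfloor S\rfloor\xrightarrow{\ell}G$, then $S\,(\xrightarrow{\tau})^*\xrightarrow{\ell}S'$ for some $S'$ with $\lfloor S'\rfloor=G$.

*Proof.* Let $\sigma$ and $\sigma'$ be the substitutions before and after a step, and let $E=\lfloor F\rfloor\sigma$, with $F$ as in the rule used.

(1) The new heap name $z$ is fresh, so the other items keep their read-back. In (bind), $z\sigma'=\lfloor U\rfloor\sigma$, so the term is $E[\lfloor B\rfloor\sigma']$ both before and after the step. In (call), $z\sigma'=w\sigma$, and the term changes from

$$E[(\lfloor U\rfloor\sigma)(w\sigma)]\qquad\text{to}\qquad E[\lfloor U@z\rfloor\sigma'].$$

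If $U$ is a variable, these terms are equal. If $U=\lambda z.A$, the second is $E[(\lfloor A\rfloor\sigma)\{w\sigma/z\}]$, the reduct of the first.

(2) Each visible rule reads back to the rule of the same name. In (answer), the term $\lfloor U\rfloor\sigma$ is a value. In (ask), the term is $E[x(w\sigma)]$, because $x\sigma=x$. In (serve), the new term $\lfloor U@z\rfloor\sigma$ is either $(\lfloor U\rfloor\sigma)z$ or its reduct. In (resume), the new term is $E[z]$.

(3) Take the item of $S$ whose read-back performs $\ell$, and let only this item move. It suffices to show that it eventually performs a visible action. By (1) and (2), that action is then the unique transition of its read-back.

This is immediate for $\mathsf{val}$ and $\mathsf{wait}$ items. A $\mathsf{run}$ item can always move, so we must exclude an infinite sequence of $\tau$-steps. Its term has a normal form, so by (1) it makes only finitely many calls of abstractions. The remaining $\tau$-steps are binds and *alias calls*, that is, calls on an entry $x=x'$. A bind makes the code smaller, so there cannot be infinitely many in a row. An alias call leaves a code of the form $F'[x'\bullet z]$, so the next step is a call or (ask) at $x'$. Moreover $x'$ is earlier than $x$ in the heap, or outside it. Hence a sequence of alias calls is finite, and it ends in a call of an abstraction or in (ask). ∎

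**Corollary 3.4.** For every term $M$, we have $\mathcal I[\![M]\!]p\approx\mathsf{run}(M,p)$.

*Proof.* By Lemmas 3.1 and 3.3, the pairs $([\![S]\!],\lfloor S\rfloor)$ and their converses form a weak simulation. Take $S=(\emptyset;\mathsf{run}(M^*,p))$. ∎

### 3.4 Soundness, completeness and Full Abstraction

**Lemma 3.5 (Soundness).** If $\mathcal I[\![M]\!]p\sqsubseteq\mathcal I[\![N]\!]p$ in Iπ, then $\mathrm{Paths}(M,p)\subseteq\mathrm{Paths}(N,p)$.

*Proof.* Take a fresh name $\omega$, and define a test for each trace:

$$T_\varepsilon=\bar\omega,\qquad T_{\bar a(\tilde b)s}=a(\tilde b).T_s,\qquad T_{a(\tilde b)s}=\bar a(\tilde b).T_s .$$

The test $T_s$ is a sequence of prefixes, each of which can be consumed only by a communication with the tested process. So $(P\mid T_s)\Downarrow_\omega$ iff $P$ has the trace $s$. By Corollary 3.4, an encoded term has the same traces as its configuration. Now use the contexts $[\cdot]\mid T_s$ for $s\in\mathrm{Paths}(M,p)$. ∎

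**Lemma 3.6 (Completeness).** Let $C$ be an Iπ context. If $M\simeq_\eta N$, then $C[\mathcal I[\![M]\!]p]\approx C[\mathcal I[\![N]\!]p]$. If $M\preceq_\eta N$, then $C[\mathcal I[\![M]\!]p]\lesssim C[\mathcal I[\![N]\!]p]$.

*Proof.* By Lemma 2.1, Corollary 3.4 and Lemma 1.4. ∎

**Theorem 3.7 (Full Abstraction).** For all λ-terms $M,N$, the following are equivalent:

1. $M\simeq_\eta N$;
2. $\mathcal I[\![M]\!]p$ and $\mathcal I[\![N]\!]p$ are barbed congruent in Iπ;
3. $\mathcal I[\![M]\!]p$ and $\mathcal I[\![N]\!]p$ are contextually equivalent in Iπ.

*Proof.* Lemma 3.6 gives (1)⇒(2), since $\approx$ is included in $\dot\approx$. The implication (2)⇒(3) holds by definition. Lemmas 3.5 and 2.2 give (3)⇒(1). ∎

**Remark 3.8 (Read-back versus equations).** In [5], the law $\mathcal I[\![(\lambda z.E[z])(xV)]\!]\approx\mathcal I[\![E[xV]]\!]$ is used to separate $E$ from $V$. It adds internal steps, which is why bisimulation up to context and expansion does not apply there. Here (ask) makes the separation, and the shared heap is never divided. This law and the validity of $\beta_v$ are consequences of Corollary 3.4 and Lemma 2.1. No image-finiteness argument is needed either.

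## 4 Encoding into ALπ

Milner's first encoding [14], in the form used in [5], is

$$\begin{aligned}
\mathcal V[\![\lambda x.M]\!]p&=\nu y\,(\bar p\langle y\rangle\mid{!y(x,q)}.\mathcal V[\![M]\!]q)\\
\mathcal V[\![x]\!]p&=\bar p\langle x\rangle\\
\mathcal V[\![MN]\!]p&=\nu q\,\big(\mathcal V[\![M]\!]q\mid q(y).\nu r\,(\mathcal V[\![N]\!]r\mid r(w).\bar y\langle w,p\rangle)\big).
\end{aligned}$$

The full abstraction statement for $\mathcal V$ in [5] leaves the discipline on continuation names implicit. Some discipline is needed.

**Proposition 4.1.** Let $I=\lambda z.z$. Then $xy\simeq_\eta I(xy)$, but a well-sorted ALπ context separates their encodings under $\mathcal V$.

*Proof.* The terms are related by clause 2 of Definition 1.1, since $Iz\Downarrow z$. Take

$$C=[\cdot]\mid x(w,q).(\bar q\langle w\rangle\mid\bar q\langle w\rangle)\mid p(u).p(u').\bar\omega .$$

The process $\mathcal V[\![xy]\!]p$ reduces to $\bar x\langle y,p\rangle$. The context then produces two outputs at $p$, and reaches $\bar\omega$. The process $\mathcal V[\![I(xy)]\!]p$ reduces deterministically to

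$$\nu f\,\nu r\,\big({!f(z,q)}.\bar q\langle z\rangle\mid\bar x\langle y,r\rangle\mid r(w).\bar f\langle w,p\rangle\big).$$

The context now produces two outputs at $r$, of which only one can be received. So only one output at $p$ ever appears, and $\bar\omega$ is not reached. ∎

Call an ALπ process *affine* if each continuation name bound by an input occurs at most once in the body of that input, and not under a replication in that body. In a context, the hole counts as one occurrence of $p$. Affinity is preserved by reduction. The process $\mathcal V[\![M]\!]p$ is affine, has no input at a free name, and contains $p$ exactly once, outside all replications. So $C[\mathcal V[\![M]\!]p]$ is affine whenever $C$ is.

We reduce ALπ to Iπ by inserting links. Define *marked outputs*, and links at every sort, by mutual recursion:

$$\bar a\langle\!\langle b_1,\dots,b_n\rangle\!\rangle=\nu\tilde c\,(\bar a\langle\tilde c\rangle\mid c_1\triangleright b_1\mid\cdots\mid c_n\triangleright b_n),$$

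$$c\triangleright b=\begin{cases}c(\tilde d).\bar b\langle\!\langle\tilde d\rangle\!\rangle&\text{if } c \text{ is a continuation name,}\\ {!c(\tilde d)}.\bar b\langle\!\langle\tilde d\rangle\!\rangle&\text{otherwise.}\end{cases}$$

When counting occurrences of names, we treat a marked output as an ordinary one. Let $e(R)$ be $R$ with all marks erased.

**Lemma 4.2.** If $R$ is an affine process in which some outputs are marked, then $R\mathrel{\dot\approx}e(R)$.

*Proof.* Consider all processes

$$Q\equiv\nu\tilde a\,\nu c_1\cdots c_n\,(c_1\triangleright b_1\mid\cdots\mid c_n\triangleright b_n\mid R),$$

where $R$ is affine, possibly with marks, and:

- (i) the $c_i$ are distinct, and $b_i\notin\{c_i,\dots,c_n\}$;
- (ii) no $c_i$ is the subject of an input in $R$;
- (iii) if $c_i$ is a continuation name, it occurs at most once in $b_1,\dots,b_n,R$ taken together, and not under a replication.

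Let $\rho$ send each $c_i$ to the name outside $\tilde c$ reached by following the links; this name exists by (i). Relate $Q$ to $P=\nu\tilde a\,(e(R)\rho)$. We show that this relation is a barbed bisimulation. The lemma is the case where $\tilde a$ and $\tilde c$ are empty.

An unguarded restriction of $R$ can be moved into $\tilde a$. An unguarded marked output can be unfolded, and its links appended to the list. Both operations preserve (i)–(iii) and leave $P$ unchanged. So we may assume that the outputs under consideration are unmarked components of $R$. Then $Q$ has two kinds of reduction.

*Forwarding.* An output $\bar c_i\langle\tilde d\rangle$ meets its link and becomes $\bar b_i\langle\!\langle\tilde d\rangle\!\rangle$. Since $c_i\rho=b_i\rho$, the process $P$ is unchanged. If $c_i$ is a continuation name, the link is consumed. By (iii), $c_i$ then has no occurrence left and is dropped, while the occurrence of $b_i$ has moved from the list into $R$. So (i)–(iii) still hold.

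*Communication inside $R$.* The process $P$ makes the same communication. Condition (ii) is preserved because received names are not subjects of inputs. Condition (iii) is preserved for two reasons. A transmitted continuation name replaces at most one occurrence, which is not under a replication. And the body of a replicated input, which is copied, contains no continuation name $c_i$.

Conversely, by (ii), $\rho$ does not change the subjects of inputs. An unguarded output of $P$ at $a$ comes from an output of $R$ at some $d$ with $d\rho=a$. By (i), finitely many forwarding steps bring this output to subject $a$, without changing $P$. After them, $Q$ can show the same barb as $P$, or make the same communication. Finally, an output of $Q$ at a free name is also an output of $P$, since $\rho$ fixes the free names of $Q$. ∎

Suppose $P$ is a parallel composition of inputs at names in $\tilde b$, and $a\notin\tilde b$. Then $\nu\tilde b\,(\bar a\langle\tilde b\rangle\mid P)$ has a single transition, labelled $\bar a(\tilde b)$ and leading to $P$, just like $\bar a(\tilde b).P$. A process whose outputs all have this form can therefore be read as an Iπ process with the same transitions.

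Under this reading, the links above extend those of Section 3. Marking the outputs $\bar p\langle x\rangle$ and $\bar y\langle w,p\rangle$ in $\mathcal V[\![M]\!]p$ gives $\mathcal I[\![M]\!]p$. Marking all outputs of an affine context $C$ gives an Iπ context $C^\circ$. So Lemma 4.2 yields

$$C[\mathcal V[\![M]\!]p]\ \mathrel{\dot\approx}\ C^\circ[\mathcal I[\![M]\!]p]. \tag{2}$$

**Lemma 4.3.** If $\mathcal V[\![M]\!]p\sqsubseteq\mathcal V[\![N]\!]p$ for affine ALπ contexts, then $\mathrm{Paths}(M,p)\subseteq\mathrm{Paths}(N,p)$.

*Proof.* Let $s\in\mathrm{Paths}(M,p)$. Define $T_s$ as in Lemma 3.5, except that $T_{a(\tilde b)s'}=\nu\tilde b\,(\bar a\langle\tilde b\rangle\mid T_{s'})$. In the rules of Section 2, a name bound by an output never becomes the subject of an output. So $T_s$ has no input at a received name. It uses a received name at most once, as the subject of its next output. Hence $[\cdot]\mid T_s$ is an affine ALπ context.

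It suffices to show, for every term $L$, that $(\mathcal V[\![L]\!]p\mid T_s)\Downarrow_\omega$ iff $s\in\mathrm{Paths}(L,p)$. By Lemma 4.2 we may replace $\mathcal V[\![L]\!]p$ by its marked version, which has the traces of $\mathsf{run}(L,p)$ by Corollary 3.4. If $s$ is one of these traces, the test succeeds.

Conversely, suppose the test succeeds. All names exchanged are fresh, and apart from $\bar\omega$ the test outputs only at received names, so it never communicates with itself. Its $k$-th output becomes available only after its $k$-th input. The term cannot make its $(k+1)$-th output before it has made $k$ inputs, because each output removes a $\mathsf{run}$ item and each input adds one. So the communications alternate, in the order given by $s$, and $s$ is a trace of $\mathsf{run}(L,p)$. ∎

**Theorem 4.4.** For all λ-terms $M,N$, and with affine ALπ contexts, the following are equivalent:

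1. $M\simeq_\eta N$;
2. $\mathcal V[\![M]\!]p$ and $\mathcal V[\![N]\!]p$ are barbed congruent;
3. $\mathcal V[\![M]\!]p$ and $\mathcal V[\![N]\!]p$ are contextually equivalent.

*Proof.* Equation (2) and Lemma 3.6 show that the first statement implies the second, which implies the third. The third implies the first by Lemmas 4.3 and 2.2. ∎

Recursively defined constants may be admitted in ALπ contexts, provided their unfoldings obey the constraints on received names. The proof of Lemma 4.2 is unchanged. In $C^\circ$, a constant applied to a tuple with repetitions is replaced by a copy specialised to that pattern of repetitions.

## 5 Preorders

The lemmas above were stated so that the preorders need no further work.

**Theorem 5.1.** For all λ-terms $M,N$, the following are equivalent:

1. $M\preceq_\eta N$;
2. $\mathcal I[\![M]\!]p\sqsubseteq\mathcal I[\![N]\!]p$ in Iπ;
3. $\mathcal V[\![M]\!]p\sqsubseteq\mathcal V[\![N]\!]p$ for affine ALπ contexts.

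*Proof.* A weak simulation preserves each $\Downarrow_a$, so the first statement implies the second by Lemma 3.6. The second implies the third by equation (2). The third implies the first by Lemmas 4.3 and 2.2. ∎

**Remark 5.2.** In [5], similarity is obtained from Definition 1.1 by changing clause 1 alone. Read literally, that relation puts $\lambda y.\Omega$ below $\lambda y.xy$, and $\lambda y.xy$ below $x$. It does not put $\lambda y.\Omega$ below $x$, since clause 6 would require $\Omega$ to converge. It is therefore not transitive, and cannot be a contextual preorder. This is why Definition 1.1 also changes clause 6.

## 6 Conclusions and future work

Full abstraction for the call-by-value encoding rests on two facts. The encoding is an environment machine, and read-back of that machine is a bisimulation. Links cause no difficulty once they are treated as aliases, since all one must check is that a chain of aliases ends.

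The proof uses the fact that each running item has exactly one next step. This fails for Milner's parallel call-by-value encoding, whose induced equality was left open in [5]. A machine for that encoding would need trees of frames in place of stacks, and we leave it for future work.
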